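# Parameter Efficiency Limits of Tree Ensembles and Deep Networks for Multiclass Glitch Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Noise transients in gravitational-wave detectors can be classified from a few numerical features. A recent Gravity Spy benchmark found that boosted trees reach the highest weighted F1 score, while some neural networks come close with far fewer parameters. We derive the scaling law for this trade-off. Suppose that the class probabilities have smoothness $\alpha$ in $d$ features and that the optimal class boundaries are regular and not all parallel to the axes. For $\alpha>d-1$, the best ensemble with $L$ leaves misses the optimal weighted F1 score by $L^{-2}$, up to logarithmic factors, in every dimension. Every such ensemble, however it is trained, is outperformed by a network with $O(L^{(d-1)/\alpha}\log L)$ weights. For $\alpha<d-1$ the two families have the same worst-case exponent. We also show that ensembles can classify more efficiently than Roth's discrepancy bound allows them to approximate class scores. Under explicit geometric conditions, the exact orders are $L^{-2}$ for $d=2,3$ and $L^{-2}\log L$ for $d=4$. The results are analytic, and no new benchmark scores are reported.

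## I. Introduction

Since the first observation of a binary black hole merger [1], gravitational-wave searches have had to contend with short instrumental transients called glitches. The Gravity Spy project sorts these transients into morphological classes [2] and has released a large labeled catalog for the third observing run [3]. Its entries carry numerical metadata, which permit classification without computing spectrograms.

Manoharan and Cleaver [4] compared XGBoost with nine neural architectures on these metadata, using nine features and 24 classes. They measured performance by weighted F1, and complexity by the total number of leaves or trainable parameters. XGBoost scored highest, but several networks were competitive at much smaller size. Fernandes et al. [5] also found XGBoost to be the strongest of their tree-based models for Virgo metadata, although a spectrogram network did better. Such experiments cannot tell whether a large leaf count reflects the training procedure or a limit of the model family.

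Existing theory covers parts of this question. Approximation and generalization bounds are available for single trees [6–8]. Ki and Guntuboyina [9] identify the function class behind XGBoost and bound its regression risk, and Kumar [10] studies the cost of representing trees by shallow networks. Approximation rates for deep networks are known for smooth functions and boundaries [11, 12].

The closest results for ensembles come from discrepancy theory. An ensemble is a weighted sum of indicators of boxes. The best squared $L^2$ error in approximating $x_1\cdots x_d$ by $L$ boxes has order $L^{-2}(\log L)^{d-1}$ [13–15]. A classifier, however, only has to put its scores in the right order, so this lower bound does not apply to it.

In this work we bound the weighted F1 score itself. We determine the optimal exponent in the leaf count and the smoothness at which networks become polynomially smaller. We then construct ensembles that improve on the discrepancy rate, and prove that one logarithm cannot be removed when $d\ge4$. To our knowledge, these are the first matching bounds in the total leaf count for ensemble classification with smooth boundaries.

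## II. Data Model and Features

Let $X\in[0,1]^d$, $d\ge2$, be the rescaled features and $Y\in\{1,\dots,K\}$ the class. The benchmark has $d=9$ and $K=24$. Write $\pi_k=\Pr(Y=k)>0$ and $\eta_k(x)=\Pr(Y=k\mid X=x)$.

For a possibly randomized classifier $f$, put $t_k=\Pr(f(X)=Y=k)$, $q_k=\Pr(f(X)=k)$ and $z(f)=(t_k,q_k)_k$. Its weighted F1 score is

$$\Phi(z)=\sum_k\frac{2\pi_kt_k}{\pi_k+q_k}.$$

The attainable vectors $z$ form a compact convex set. The *deficit* of $f$ is $\Delta(f)=\max\Phi-\Phi(z(f))$. Linearizing $\Phi$ at $z$, as in Ref. [16], gives the class scores

$$S^z_k(x)=\frac{2\pi_k\eta_k(x)}{\pi_k+q_k}-\frac{2\pi_kt_k}{(\pi_k+q_k)^2}.$$

We make three standing assumptions.

* **(A1)** The density of $X$ is bounded above and away from zero. Each $\eta_k$ extends to a Hölder $C^\alpha$ function near the cube, with $\alpha>1$.
* **(A2)** $\Phi$ has a unique maximizer $z^*$. Write $S=S^{z^*}$. Wherever classes $k\neq l$ tie for the top score, $\nabla(S_k-S_l)\ne0$.
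* **(A3)** At some interior point $p_0$, exactly two classes $k,l$ tie for the top score, and $F=S_k-S_l$ has at least two nonzero partial derivatives.

Assumption (A3) excludes boundaries made entirely of axis-parallel faces and is used only for lower bounds. Two further conditions refine the logarithmic factors. Subscripts on $F$ denote partial derivatives.

* **Oblique boundaries.** At every top tie, all partial derivatives of $S_k-S_l$ are nonzero. Where three classes $k,l,i$ tie at the top, $\nabla(S_k-S_l)$ and $\nabla(S_k-S_i)$ are linearly independent.
* **Twisted boundary.** We have $d\ge4$ and $\alpha>3$. For some choice of $p_0$ and ordering of the features, $F_1F_2F_3F_4\neq0$ and $\kappa\neq0$ at $p_0$, where

$$\kappa=\frac{F_{13}}{F_1F_3}-\frac{F_{14}}{F_1F_4}-\frac{F_{23}}{F_2F_3}+\frac{F_{24}}{F_2F_4}.$$

These conditions are compatible. For two equally likely classes, direct calculation gives

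$$\Phi=1-\frac{\Pr(f(X)\ne Y)}{1-(q_1-1/2)^2}.\tag{1}$$

A minimum-error rule with $q_1=1/2$ therefore maximizes $\Phi$. For $d\ge4$, all the conditions hold when $X$ is uniform and $\eta_1=\frac12+c(\sum_iy_i+y_1^2y_3)$, with $y_i=x_i-\frac12$ and $c>0$ small.

Constants, including those implicit in $\lesssim$ and $\asymp$, may depend on the distribution but not on the model size. Model sizes are taken sufficiently large.

## III. Models and Construction Procedure

A *tree ensemble* has scores $g_1,\dots,g_K$, each a sum of axis-aligned trees with constant real leaf values. It predicts the class with the largest score, breaking ties in a fixed order. Let $\Delta_{\rm tree}(L)$ be the infimum of the deficit over ensembles with at most $L$ leaves in total. Each leaf is a weighted box, and each weighted box is a tree with at most $2d+1$ leaves. We may therefore count boxes.

Let $\Delta_{\rm net}(P)$ be the corresponding infimum over ReLU networks with at most $P$ nonzero parameters and depth at most $(\log P)^2$.

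### A. Reduction of the F1 score

Let $\gamma^z(x)$ be the gap between the two largest scores. Put

$$m^z_l=\max_kS^z_k-S^z_l,\qquad R_z(f)=\mathbb E\,m^z_{f(X)}(X).$$

We omit $z$ when $z=z^*$.

**Lemma 1.** *Every classifier satisfies $\Delta(f)\lesssim R(f)$. If $\Delta(f)$ is small, then $z=z(f)$ is close to $z^*$ and $R_z(f)\lesssim\Delta(f)$.*

*Proof.* Cover the set of top ties by finitely many small cubes. By (A2), we can arrange that on each cube every difference of competing scores has one partial derivative bounded away from zero. Outside these cubes $\gamma$ is bounded below. Both properties persist for $z$ near $z^*$, so uniformly for such $z$,

$$\operatorname{vol}\{\gamma^z\le u\}\lesssim u.\tag{2}$$

Let $f^z=\arg\max_kS_k^z$. Then $\Pr(f\ne f^z)\le Cu+R_z(f)/u$ for all $u>0$. Hence $v=z(f^z)-z(f)$ satisfies

$$|v|^2\lesssim R_z(f),\qquad \nabla\Phi(z)\cdot v=R_z(f).$$

First-order optimality implies that an optimal classifier has $R=0$, so $z(f^{z^*})=z^*$. The Hessian of $\Phi$ is bounded, and Taylor expansion at $z^*$ gives the first claim.

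Compactness and uniqueness show that a small deficit puts $z=z(f)$ near $z^*$. The point $z+\theta v$ is attainable for $0\le\theta\le1$. Thus $\Delta(f)\ge(\theta-C\theta^2)R_z(f)$, and a small fixed $\theta$ gives the second claim. ∎

### B. Polynomials as sums of boxes

A polynomial has *order at most $r$* if each monomial involves at most $r$ variables. This property is invariant under translation.

We use Chen's theorem [14] in the following form. For all $r,N\ge1$, there is an $N$-point set $\Lambda\subset[0,1)^r$ such that the discrepancy function $\#(\Lambda\cap[0,y))-N\prod_iy_i$ has $L^4$ norm $O((\log 2N)^{(r-1)/2})$.

**Lemma 2.** *Let $\Pi$ be a polynomial of bounded degree and order at most $r$ on a cube $Q$. There is a random sum $\widehat\Pi$ of $O(N)$ weighted boxes in $Q$ such that, for every $x\in Q$,*

$$\big(\mathbb E|\widehat\Pi(x)-\Pi(x)|^4\big)^{1/4}\lesssim\frac{(\log2N)^{(r-1)/2}}{N}\sup_Q|\Pi|.$$

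*Proof.* Rescale $Q$ to the unit cube. By equivalence of norms it suffices to treat a monomial $u_1\cdots u_r$, where $u_i=x_i^{n_i}$. Draw $v$ uniformly from $[0,\frac12]^r$ and set

$$\widehat\Pi=2^rN^{-1}\#\big(\Lambda\cap[v,v+u/2)\big).$$

As a function of $x$, this is a sum of at most $N$ boxes. Its error is $2^r/N$ times a signed sum of discrepancies at the $2^r$ vertices of $[v,v+u/2)$. Each vertex has density at most $2^r$, so Chen's theorem applies. ∎

### C. Refinement near class boundaries

As with dyadic classification trees [6], we refine only near the boundaries. Start with *root* cubes of a small fixed side $h_0$. A class $l$ is a *contender* in a cube of side $h$ if $m_l\le h$ somewhere in that cube. Subdivide each cube with at least two contenders into $2^d$ children, stopping at side

$$h_*\asymp N^{-1/(d-1)}.$$

A subdivided cube lies in $\{\gamma\lesssim h\}$. By (2), there are $O(h^{1-d})$ cubes of side $h$ and $O(N)$ cubes in all. Write $Q^+$ for the parent of $Q$.

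**Lemma 3.** *Assign to each cube a vector $G_Q$ of polynomials of bounded degree and order at most $r$. Suppose that on each terminal cube, with $k$ a top class at $x$,*

$$G_{Q,k}(x)-G_{Q,l}(x)\ge\tfrac12m_l(x)-C\epsilon\quad\text{for all }l.\tag{3}$$

*Put $a_Q=\sup_Q|G_Q-G_{Q^+}|$, with $G_{Q^+}=0$ for roots. If positive integers $N_Q$ satisfy*

$$\sum_{Q\ni x}a_QN_Q^{-1}(\log2N_Q)^{(r-1)/2}\lesssim\epsilon\quad\text{for all }x,\tag{4}$$

*then some ensemble with $O(\sum_QN_Q)$ leaves has deficit $O(\epsilon^2)$.*

*Proof.* Apply Lemma 2 to each difference $G_Q-G_{Q^+}$ and add the results. The differences telescope to the polynomial of the terminal cube. By (4), the random error at each point has fourth moment $O(\epsilon^4)$.

By (3) and Markov's inequality, class $l$ is predicted at $x$ with probability $O(\min\{1,(\epsilon/m_l)^4\})$. Split the range of $m_l>0$ dyadically and use (2). The expected value of $R$ is then $O(\sum_{j\ge0}(2^j\epsilon)^22^{-4j})=O(\epsilon^2)$. Some realization meets this bound, and Lemma 1 finishes the proof. ∎

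## IV. Results

### A. Performance vs. Leaf Count

**Theorem 1.** *We always have $\Delta_{\rm tree}(L)\gtrsim L^{-2}$. Moreover,*

$$\Delta_{\rm tree}(L)\lesssim\begin{cases}L^{-2}(\log L)^{d-2},&\alpha>d-1,\\ L^{-2\alpha/(d-1)},&\alpha<d-1.\end{cases}$$

For comparison, a single tree that assigns one label to each terminal cube gives the bound $L^{-2/(d-1)}$. With nine features this is $L^{-1/4}$.

*Proof of the upper bounds.* We may assume $\alpha\le d$. Let $G_Q$ be the Taylor polynomial of $S$ at the center of $Q$, of degree $\lceil\alpha\rceil-1$. Its order is at most $d-1$, and both its error and $a_Q$ are $O(h^\alpha)$.

In a cube with one contender, every other class has $m_l>h$. Since $\alpha>1$ and $h_0$ is small, (3) holds there. In the finest cubes it holds whenever $\epsilon\gtrsim h_*^\alpha$.

If $\alpha>d-1$, choose $\beta\in(d-1,\alpha)$ and $N_Q=\lceil Nh^\beta\rceil$. Summing over dyadic $h$ gives

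$$\sum_QN_Q\lesssim N+N\sum_hh^{\beta-d+1}\lesssim N.$$

Since $\sum_hh^{\alpha-\beta}$ converges, (4) holds with $\epsilon=N^{-1}(\log N)^{(d-2)/2}$.

If $\alpha<d-1$, choose $\beta\in(\alpha,d-1)$ and $N_Q=\lceil(h/h_*)^\beta\rceil$. The finest scale now dominates both sums. We get $\sum_QN_Q\lesssim N$, and (4) holds with $\epsilon=h_*^\alpha$. In both cases take $N\asymp L$. ∎

*Proof of the lower bound.* Take an ensemble with small deficit $\Delta$, and let $z$ be its vector. For the classes in (A3), now write $F=S^z_k-S^z_l$ and $g=g_k-g_l$, ordered so that ties favor $l$.

On a small fixed cube $U$ around $p_0$, all other classes trail by a constant. By Lemma 1, $F$ vanishes near $p_0$, and its relevant derivatives stay bounded away from zero on $U$. Let $E\subset U$ be the set where exactly one of $g>0$ and $F>0$ holds. On $E$ the predicted class trails the top score by at least $c|F|$, so

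$$\int_E|F|\,dx\lesssim\Delta.\tag{5}$$

Say $F_1F_2\ne0$, and fix the remaining coordinates near $p_0$. Over a fixed interval of $x_1$, the zero set of $F$ is a graph whose slope has size $\asymp1$. The at most $2L$ box endpoints divide this interval into pieces of lengths $w_i$.

Within a piece, $g$ does not depend on $x_1$. For a set of $x_2$ of measure $\gtrsim w_i$, the function $F$ changes sign in the middle half of the piece. Either sign of $g$ then contributes $\gtrsim w_i^2$ to the $x_1$ integral in (5). Therefore $\Delta\gtrsim\sum_iw_i^3\gtrsim L^{-2}$. ∎

### B. Performance vs. Model Complexity

**Theorem 2.**

*(a) Networks satisfy $\Delta_{\rm net}(P)\lesssim(P/\log P)^{-2\alpha/(d-1)}$.*

*(b) If $\alpha>d-1$, some network with $O(L^{(d-1)/\alpha}\log L)$ nonzero parameters has a higher weighted F1 score than every ensemble with $L$ leaves.*

*(c) There is a family of two-class problems satisfying (A1) and (A2) uniformly on which both model families, at size $n$, have worst-case deficit at least $n^{-2\alpha/(d-1)}(\log n)^{-C}$.*

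Parts (a) and (c) adapt standard arguments [11, 12, 17] to weighted F1 and are proved in Appendix A. Part (b) follows from (a) and the lower bound in Theorem 1.

Together the two theorems locate a transition at $\alpha=d-1$. Below it, trees and networks have the same worst-case exponent. Above it, trees remain at exponent 2 on every problem satisfying our assumptions, while networks continue to improve. For infinitely smooth class probabilities, $L^{o(1)}$ network parameters suffice to outperform $L$ leaves.

### C. Performance vs. Inference Time

Suppose the tree depth is capped at a fixed $D$. By Theorem 1, a deficit of $\delta$ requires $\gtrsim2^{-D}\delta^{-1/2}$ trees, and standard inference visits all of them. The network in Theorem 2 needs $O(\delta^{-(d-1)/(2\alpha)}\log(1/\delta))$ arithmetic operations. For $\alpha>d-1$, the polynomial separation therefore extends to operations per event.

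### D. Boundary Geometry and Exact Rates

Multiplying a score difference by a positive function leaves its sign unchanged. We use this freedom to cancel interactions among many features, which are the most expensive terms in Lemma 2.

**Theorem 3.** *Let $d\ge3$ and $\alpha>d-1$, and suppose the boundaries are oblique. Then*

$$\Delta_{\rm tree}(L)\lesssim L^{-2}(\log L)^{d-3}.$$

*If three classes never tie for the top score, then*

$$\Delta_{\rm tree}(L)\lesssim L^{-2}(\log L)^{\lceil2d/3\rceil-2}.$$

A positive multiplier cannot make a nonzero $\kappa$ vanish on the boundary. The next result shows that this obstruction applies to every ensemble, with no restriction on its leaf values.

**Theorem 4.** *If the boundary is twisted, then $\Delta_{\rm tree}(L)\gtrsim L^{-2}\log L$.*

The proofs are in Appendices B and C. Table I collects the exponents. The upper and lower bounds agree up to constants for $d=2$, for oblique boundaries with $d=3$, and for oblique twisted boundaries with $d=4$.

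**Table I. Exponent $b$ in $L^{-2}(\log L)^b$ for $\alpha>d-1$.**

| Quantity | $d=2$ | $d=3$ | $d=4$ | $d=9$ |
|---|---|---|---|---|
| Squared $L^2$ error for $x_1\cdots x_d$ [13–15] | 1 | 2 | 3 | 8 |
| F1 deficit, general upper bound | 0 | 1 | 2 | 7 |
| F1 deficit, oblique | 0 | 0 | 1 | 6 |
| F1 deficit, oblique without triple ties | 0 | 0 | 1 | 4 |
| F1 deficit, lower bound (twisted if $d\ge4$) | 0 | 0 | 1 | 1 |

## V. Discussion

The benchmark of Ref. [4] compared particular trained models. Theorems 1 and 2 compare the entire model families, using weighted F1, leaf counts and parameter counts. With nine features the transition occurs at $\alpha=8$. Above that smoothness, no tuning, pruning or refitting of an axis-aligned ensemble can close the asymptotic gap in size. Below it, networks offer no polynomial saving in the worst case.

Theorem 3 also bears on interpretability. Its ensembles approach the optimal F1 score using deliberately rescaled score differences. Agreement in F1 therefore need not imply agreement in the score functions on which attribution methods operate.

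The results have three limitations. First, the upper bounds establish that good models exist, but not that greedy boosting or gradient descent finds them from a finite sample. Second, the constants may be large, and real metadata include discretized fields that only approximate (A1). We have not determined which regime describes the Gravity Spy catalog. Third, the exact logarithmic power remains open for $d\ge5$, and for non-oblique boundaries with $d=3,4$.

## VI. Conclusions

For sufficiently smooth and regular multiclass problems, the weighted F1 deficit of the best tree ensemble is $L^{-2}$ up to logarithms, whatever the number of features. Networks become polynomially more parameter efficient once the smoothness exceeds $d-1$. The logarithmic factors depend on boundary geometry, and under the stated conditions we have found them exactly through dimension four. A useful next step would be to measure F1 over a range of leaf budgets on detector data and compare the decay with these limits.

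## Data Availability

No data were generated or analyzed.

## Appendix A - Network Bounds and the Worst-Case Rate

*Proof of Theorem 2(a).* For dyadic $h\le h_0$, let $\psi_{h,v}$ be the tensor-product hat functions on the grid of spacing $h$. Let $T_v$ be the Taylor polynomial of $S$ at $v$, of degree $\lceil\alpha\rceil-1$. As in Ref. [11], $I_h=\sum_v\psi_{h,v}T_v$ is within $O(h^\alpha)$ of $S$.

Call $v$ *active* at scale $h$ if $\gamma\le h$ somewhere on the support of $\psi_{h,v}$. By (2), there are $O(h^{1-d})$ active points. Define

$$G=I_{h_0}+\sum_{h_*\le h<h_0}\ \sum_{v\text{ active}}\psi_{h,v}(T_v-I_{2h}).$$

At a given $x$, the levels with $h\ge\gamma(x)$ telescope, and each finer level contributes $O(h^\alpha)$. Hence

$$|G-S|\lesssim\min(\gamma,h_0)^\alpha+h_*^\alpha.$$

For small $h_0$, the error is at most $\gamma/4+Ch_*^\alpha$.

Each component of $G$ is a sum of $O(N)$ terms with bounded coefficients. Each term is a product of boundedly many coordinates and univariate hats. A ReLU network with $O(\log(1/\delta))$ weights and layers multiplies two bounded numbers to accuracy $\delta$ [11]. Taking $\delta=h_*^\alpha/N$, we reproduce $G$ to within $O(h_*^\alpha)$ using $O(N\log N)$ parameters and depth $O(\log N)$.

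This network predicts $l$ only where $m_l\lesssim h_*^\alpha$. By (2) and Lemma 1, its deficit is $O(h_*^{2\alpha})$. ∎

*Proof of Theorem 2(c).* Let $X$ be uniform and

$$\eta_1=\tfrac12+\tfrac12\big(x_d-\tfrac12-\varphi(x_1,\dots,x_{d-1})\big).$$

Divide $[0,1]^{d-1}$ into $M=h^{1-d}$ cells. On each cell, let $\varphi$ be either zero or a rescaled smooth bump of mean zero and height $ch^\alpha$. The $C^\alpha$ norms are uniformly bounded.

Both priors equal $1/2$, and the minimum-error rule has $q_1=1/2$. By (1), that rule is optimal, and the deficit of any classifier is at least its excess error. The excess error is at least a constant times the squared volume of disagreement.

The Varshamov–Gilbert bound gives $2^{cM}$ choices of $\varphi$ whose optimal regions differ pairwise in volume $\gtrsim h^\alpha$. Suppose a model family reaches deficit $c'h^{2\alpha}$ on all of them, with $c'$ small. It then contains $2^{cM}$ classifiers that are pairwise $\gtrsim h^\alpha$ apart.

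A class of VC dimension $V$ contains at most $(C/\delta)^{CV}$ sets that are pairwise $\delta$ apart [18]. Thus $M\lesssim V\log(1/h)$, which fails when $M$ is a large multiple of $V\log V$. The worst-case deficit is therefore $\gtrsim(V\log V)^{-2\alpha/(d-1)}$.

On $j$ points, $L$ boxes have at most $(j+1)^{2dL}$ incidence patterns, each allowing at most $(j+1)^L$ sign patterns. So ensembles have $V\lesssim L\log L$. A fixed ReLU architecture of depth $D$ has $V\lesssim PD\log P$ [19]. Taking the union over $P^{O(P)}$ wirings gives $V\lesssim P(\log P)^3$ for our networks. ∎

## Appendix B - Cancellation of Feature Interactions

We use a theorem of Li and Li [20]. Consider the ideal of polynomials in $d$ variables that vanish whenever any $c+1$ variables are equal. It is generated by the products

$$\prod_B\ \prod_{i<j\in B}(x_i-x_j),$$

one for each partition of the variables into $c$ blocks $B$.

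**Lemma 4.** *Let $d\ge3$, $r_d=\lceil2d/3\rceil-1$ and $\ell=\sum_ic_ix_i$, with all $c_i\ne0$. For every homogeneous polynomial $\Pi$ of degree $1\le n\le d-1$, there is a homogeneous $V$ of degree $n-1$ such that $\Pi+\ell V$ has order at most $r_d$. If the $|c_i|$ are bounded above and below, we can take $\|V\|\lesssim\|\Pi\|$.*

*Proof.* Rescale so that all $c_i=1$. Use the inner product $\langle\Pi,H\rangle=\Pi(\partial)H$ on homogeneous polynomials of degree $n$. Suppose $H$ is orthogonal to all multiples of $\ell$ and to all monomials of order at most $r_d$.

The first condition gives $\sum_i\partial_iH=0$, so $H$ is unchanged by a common shift of the variables. The second shows that $H$ vanishes whenever $d-r_d$ variables are zero. Consequently $H$ vanishes whenever $d-r_d=c+1$ variables are equal, where $c=\lfloor d/3\rfloor$.

Every Li–Li generator has degree

$$\sum_B\binom{|B|}{2}\ge\sum_B(2|B|-3)=2d-3c\ge d.$$

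Hence $H=0$, and the two subspaces span the whole space. A fixed linear right inverse gives the norm bound. ∎

*Proof of Theorem 3.* Assume $\alpha\le d$. Set $r=r_d$ if there are no triple ties, and $r=d-2\ge r_d$ otherwise.

Call a cube a *pair cube* if it has exactly two contenders, and a *junction cube* if it has more. Contender sets can only shrink under subdivision. By obliqueness, the junction cubes of side $h$ occupy volume $O(h^2)$, so there are $O(h^{2-d})$ of them. Without triple ties there are none, provided $h_0$ is small.

Give the degree-$r$ Taylor polynomial of $S$ to each junction cube and to each root with one contender. Every other cube with one contender inherits its parent's polynomial.

Now let $Q$ be a pair cube with contenders $k,l$, and put $F=S_k-S_l$. For small $h_0$, compactness and obliqueness bound all partial derivatives of $F$ away from zero near $Q$. Since $|F|\lesssim h$ on $Q$, there is a zero $p_Q$ of $F$ within $O(h)$ of $Q$. Let $T_Q$ denote Taylor expansion at $p_Q$ through degree $d-1$.

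We construct polynomials $M_Q$ of degree at most $d-2$ such that $T_Q(M_QF)$ has order at most $r$. Start from $M=M_{Q^+}$ if the parent is a pair cube, and from $M=1$ otherwise. For $n=r+1,\dots,d-1$ in turn, apply Lemma 4 to the degree-$n$ term of the current product, with $\ell=\nabla F(p_Q)\cdot(x-p_Q)$. Add the resulting $V_{n-1}$ to the multiplier. Because $F(p_Q)=0$, this leaves lower degrees unchanged.

In a first pair cube $Q'$, of side $h'$, the corrections have bounded coefficients and degree at least $r\ge1$. Thus $M_{Q'}=1+O(h')$ on $Q'$.

In a later pair cube, $T_{Q^+}(MF)$ already has order at most $r$, so we correct only the difference $T_Q(MF)-T_{Q^+}(MF)$. Its degree-$n$ coefficients about $p_Q$ are $O(\|M\|h^{\alpha-n})$. Induction on $n$ gives the same bound for the coefficients of $V_{n-1}$. Therefore

$$\|M_Q\|\le(1+Ch^{\alpha-d+1})\|M_{Q^+}\|.$$

The product over dyadic scales converges, so all multipliers are uniformly bounded. On $Q$ we also have $M_Q-M_{Q^+}=O(h^{\alpha-1})$, and hence $M_Q=1+O(h')$.

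For all pair cubes $Q\subseteq Q'$ and all $i\ne k$, let $G_{Q,i}$ be the degree-$r$ Taylor polynomial of $S_i$ at the center of $Q'$. Set

$$G_{Q,k}=G_{Q,l}+T_Q(M_QF).$$

We check (3). All components are within $O(h'^2)$ of $S$, whereas classes other than $k,l$ trail by more than $h'$. For the pair itself, $G_{Q,k}-G_{Q,l}=M_QF+O(h^\alpha)$ with $M_Q\ge3/4$. In a child with one contender, the margin exceeds its side and absorbs the Taylor error. The same is true for roots with one contender and for such children of junction cubes. In the remaining terminal cubes, the Taylor error is $O(h_*^{d-1})=O(1/N)$. So (3) holds for $\epsilon\ge1/N$.

It remains to allocate boxes. Roots receive $N_Q=N$. Children of pair cubes have $a_Q\lesssim h^\alpha$ and receive $N_Q=\lceil Nh^\beta\rceil$, with $d-1<\beta<\alpha$.

Children of junction cubes occur only when $r=d-2$. In that case a first multiplier is $1+O(h^{d-2})$, so both the child's and the parent's polynomials are within $O(h^{d-1})$ of $S$. These $O(h^{2-d})$ cubes have $a_Q\lesssim h^{d-1}$ and receive $N_Q=\lceil Nh^{d-3/2}\rceil$.

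All sums over scales are geometric. We obtain $\sum_QN_Q\lesssim N$, and (4) holds with $\epsilon=N^{-1}(\log N)^{(r-1)/2}$. Lemma 3 completes the proof. ∎

## Appendix C - Necessity of a Logarithmic Factor

We first show that an additive function with mostly correct signs is close to a multiple of a linear function. The argument borrows from self-correction in linearity testing [21] and from the stability of approximately additive functions [22]. We then sum orthogonal contributions over scales, following Roth [13].

### 1. Signs determine a local slope

**Lemma 5.** *On $[-10\rho,10\rho]^4$, let $G(u)=G_0+\sum_iA_i(u_i)$ with $A_i(0)=0$, and let $\ell(u)=\ell_0+\sum_iu_i$ with $|\ell_0|\le\rho/100$. Let $0<\tau\le\rho/1000$. Call $u$ bad if $|\ell(u)|\ge\tau$ and exactly one of $G(u)>0$ and $\ell(u)>0$ holds.*

*Suppose the bad set has volume at most $\theta\rho^3\tau$, and its section by each hyperplane $u_i=0$ has volume at most $\theta\rho^2\tau$. If $\theta$ is a sufficiently small absolute constant, there is $W>0$ such that*

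$$|G_0/W-\ell_0|\lesssim\tau,\qquad|A_i(v)/W-v|\le25\tau.$$

*The second bound holds for each $i$ and all $|v|\le\rho/8$ outside a set of measure $O(\theta\rho)$.*

*Proof.* For $|s|\le\rho$, write $Z_i(s)=A_i(U_i+s)-A_i(U_i)$. Here the $U_i$ are independent, each uniform on any chosen interval of length $\rho$ in $[-3\rho,3\rho]$.

Let $i\ne j$ and $s-s'\ge3\tau$. Define two points by

$$(u_i,u_j)=(U_i+s,U_j),\qquad(u'_i,u'_j)=(U_i,U_j+s').$$

Their other two coordinates are shared. One is uniform on $[0,\rho]$, and the last is chosen so that $\ell(u')=-J$, with $J$ independent and uniform on $[\tau,2\tau]$. Then $\ell(u)\ge\tau$, and both points have density at most $(\rho^3\tau)^{-1}$. Unless one is bad, $G(u)>0\ge G(u')$. Thus

$$\Pr\{Z_i(s)>Z_j(s')\}\ge1-2\theta.\tag{6}$$

Let $m(s)$ be the smallest median of $Z_1(s)$ for $U_1$ uniform on $[0,\rho]$. By (6) and independence, for $j\neq1$ and $|s|\le\rho-3\tau$,

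$$\Pr\{m(s-3\tau)<Z_j(s)<m(s+3\tau)\}\ge1-8\theta.\tag{7}$$

Split an increment of $A_2$ of length $s+s'\pm6\tau$ into consecutive increments of lengths $s\pm3\tau$ and $s'\pm3\tau$. With positive probability, (7) holds for all three. So for $|s|,|s'|\le\rho/3$,

$$m(s+s'-9\tau)<m(s)+m(s')<m(s+s'+9\tau).\tag{8}$$

It follows that $\mu(s)=m(s-9\tau)$ is superadditive on the grid $\tau\mathbb Z\cap[-\rho/4,\rho/4]$, and that $\mu(0)\le0$.

Take grid points $s=a\tau>0$ and $s'=-b\tau<0$. We can order $b$ copies of $s$ and $a$ copies of $s'$ so that all partial sums lie in $[s',s]$. Hence $b\mu(s)+a\mu(s')\le0$, that is, $\mu(s)/s\le\mu(s')/s'$.

Let $W$ be the maximum of $\mu(s)/s$ over positive grid points. Then $\mu(s)\le Ws$ on the whole grid. Also $W>0$, because (7) gives $m(6\tau)>m(0)=0$. Using (8) with $s'=9\tau-s$, we obtain for grid points $|s|\le\rho/5$

$$W(s-18\tau)\le m(s)\le W(s+9\tau).\tag{9}$$

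Next draw $v$ uniformly from $[-\rho/8,\rho/8]$, and choose $j\notin\{1,i\}$. Repeat the construction for (6) with $U_i=0$, $s=v$, and $s'$ the largest grid point not exceeding $v-3\tau$. Now $u$ has density at most $4(\rho^3\tau)^{-1}$, while $u'$ lies in $u_i=0$ with density at most $(\rho^2\tau)^{-1}$. By (7) and (9), except with probability $O(\theta)$,

$$A_i(v)>Z_j(s')>m(s'-3\tau)\ge W(v-25\tau).$$

Reversing the comparison gives the upper bound on $A_i(v)$.

Finally, draw $u_1,u_2,u_3$ uniformly from $[0,\rho/100]$ and choose $u_4$ so that $\ell(u)=J$. With probability $1-O(\theta)$, the point is not bad and all four bounds on $A_i(u_i)$ hold. Then $G(u)>0$ gives $G_0/W>\ell_0-102\tau$. Taking $\ell(u)=-J$ gives the opposite bound. ∎

### 2. Normalization of the ensemble

We now prove Theorem 4, starting from (5). By averaging, fix $x_5,\dots,x_d$ near $p_0$ so that the four-dimensional integral is still $O(\Delta)$. After reflections, $F_1,\dots,F_4$ are positive and bounded below. The twist $\kappa$ has constant sign and is bounded away from zero. Put

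$$\epsilon^2=L^{-2}+\int_E|F|,\qquad\rho=L^{-3/4},\qquad w=L^{-7/8}.$$

It suffices to prove $\epsilon^2\gtrsim L^{-2}\log L$, so we may assume $\epsilon\le L^{-1}\log L$.

Use $(x_1,x_3,x_4,F)$ as local coordinates. Let $\Sigma=B\times[-w,w]$ and $\Sigma'=B'\times[-2w,2w]$, where $B\subsetneq B'$ are small fixed concentric cubes. Let $\nu$ be Lebesgue measure in these coordinates, normalized by $\nu(\Sigma)=1$. Call a set *negligible* if its measure is $O(L^{-c})$ for some fixed $c>0$.

A *corner* $(i,a;j,b)$ consists of endpoints $a,b$ of one box of $g$ in two distinct coordinates $i,j$. There are $O(L)$ corners. On $\Sigma'$, each pair of original coordinates has bounded density under $\nu$. Hence

$$\nu\{p\in\Sigma':\text{some corner has }|p_i-a|\le\lambda,\ |p_j-b|\le\lambda'\}\lesssim L\lambda\lambda'.\tag{10}$$

For $p\in\Sigma'$, put $u_i=F_i(p)(x_i-p_i)$ and let $Q_p$ be the window where all $|u_i|\le10\rho$. Define

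$$\xi(p)^2=\epsilon^2+\rho^{-3}\int_{E\cap Q_p}|F|+\rho^{-2}\sum_i\int_{E\cap Q_p\cap\{x_i=p_i\}}|F|.$$

Displacing a random point of $\Sigma'$ uniformly at scale $\rho$, in three or four coordinates, gives a point with density $O(1/\rho)$. Therefore $\int_{\Sigma'}\xi^2d\nu\lesssim\epsilon^2$.

Call $p$ *good* if $\xi(p)\le L^{-15/16}$ and $Q_p$ meets none of the corner planes $\{x_i=a,\ x_j=b\}$. By Markov's inequality and (10), the other points of $\Sigma'$ form a negligible set.

On a good window, each box indicator depends on at most one coordinate, so $g$ is additive. Also $F=F(p)+\sum_iu_i+O(\rho^2)$, and $\rho^2=o(\epsilon)$. Take $\ell_0=F(p)$ and $\tau=C_1\xi(p)$. Every bad point then lies in $E$ and has $|F|\ge\tau/2$. For a large constant $C_1$, the hypotheses of Lemma 5 hold, and the lemma supplies a slope $W(p)$.

Set $e(p)=g(p)/W(p)-F(p)$ at good points and $e=0$ elsewhere. Then

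$$\|e\|_{L^2(\nu)}\lesssim\epsilon,\qquad|g(p)/W(p)|\lesssim w\ \text{ at good points}.\tag{11}$$

By the Cauchy–Schwarz inequality, the integral of $|e|$ over a negligible set is $o(1/L)$.

We also need to compare slopes. Let good points $p,p'$ share coordinate $i$ and lie $O(L^{-2/5})$ apart. Suppose no corner has $|p_i-a|\le C\rho$ and $|p_j-b|\le CL^{-2/5}$. By (10), this excludes only a negligible set of $p$.

For each box, either its $i$th factor is constant across both windows, or its other factors agree at $p$ and $p'$. The increments of $g$ in direction $i$ are therefore the same from both points. Choose an increment of size $\asymp\rho$ outside both exceptional sets of Lemma 5. This gives

$$W(p')/W(p)=1+O(L^{-3/16}).\tag{12}$$

### 3. One contribution from each scale

Fix a dyadic $\sigma\in[L^{-3/5},L^{-2/5}]$. Put $t=c_0/(L\sigma)$, with $c_0$ a small constant, and let $0\le s\le\sigma$. Define three maps:

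* $\phi_s$ increases $x_1$ by $s$ and adjusts $x_2$ to preserve $F$.
* $\psi_t$ increases $x_3$ by $t$ and adjusts $x_4$ to preserve $F$.
* $\zeta_sp$ takes its first two coordinates from $\phi_sp$ and its last two from $\psi_tp$.

Their derivatives are within $O(L^{-2/5})$ of the identity. The difference $F(\zeta_sp)-F(p)$ vanishes when $s=0$ or $t=0$, and its mixed derivative at $s=t=0$ is $F_1F_3\kappa$. Since $F\in C^3$,

$$F(\zeta_sp)-F(p)=st\big[(F_1F_3\kappa)(p)+O(L^{-2/5})\big].\tag{13}$$

In particular, all three maps send $\Sigma$ into $\Sigma'$.

Let $\Omega\subset\Sigma$ consist of the points for which no corner with $i\in\{1,2\}$ and $j\in\{3,4\}$ satisfies $|p_i-a|\le C\sigma$ and $|p_j-b|\le Ct$. By (10), $\nu(\Omega)\ge1/2$ if $c_0$ is small.

Each box indicator is a function of $(x_1,x_2)$ times a function of $(x_3,x_4)$. For $p\in\Omega$, one of these factors is constant on the four points below. Thus

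$$g(p)-g(\phi_sp)-g(\psi_tp)+g(\zeta_sp)=0.$$

Outside a negligible set of $p$, all four points are good. Moreover, (12) applies to the pairs $(p,\phi_sp)$, $(p,\psi_tp)$ and $(\phi_sp,\zeta_sp)$, since each pair shares a coordinate. Divide the identity by $W(p)$, and replace $W(p)$ in each term by the slope at that term's own point. By (11) and (12), the error is $O(wL^{-3/16})=o(1/L)$.

Using (13) and integrating, we obtain uniformly in $s$ and $\sigma$

$$\int_\Omega\big[e(p)-e(\phi_sp)-e(\psi_tp)+e(\zeta_sp)\big]d\nu=-\Gamma st+o(1/L),\tag{14}$$

where $\Gamma=\int_\Omega F_1F_3\kappa\,d\nu$ satisfies $|\Gamma|\gtrsim1$.

We may replace $\zeta_s$ in (14) by $\phi_s\psi_t$. In the local coordinates these maps differ only in $F$, and by (13) the difference is $O(1/L)$. The $O(1/L)$-neighborhood of $\partial\Omega$ has measure $O((Lw)^{-1}+\sigma+t)$, counting the slab faces and the $O(L)$ excluded corner rectangles. The two images of $\Omega$ therefore differ by a negligible set. Their Jacobians differ by $O(L^{-2/5})$. A change of variables and (11) show that the replacement costs $o(1/L)$.

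Now define

$$D_\sigma e=\frac1\sigma\int_0^\sigma e\circ\phi_s\,ds-\frac2\sigma\int_0^{\sigma/2}e\circ\phi_s\,ds.$$

Take this difference of averages in (14). The terms independent of $s$ cancel, leaving

$$\int_\Omega\big[(D_\sigma e)(\psi_tp)-(D_\sigma e)(p)\big]d\nu=-\frac{c_0\Gamma}{4L}+o(1/L).$$

Hence $\|D_\sigma e\|_{L^2(\nu)}\gtrsim1/L$ for each of the $\asymp\log L$ choices of $\sigma$.

In the local coordinates, $\phi_s$ is translation in $x_1$. So $D_\sigma$ has a Fourier multiplier bounded by $C\min\{\sigma|\omega|,(\sigma|\omega|)^{-1}\}$. The squares of these bounds have a bounded sum over dyadic $\sigma$. Plancherel's theorem and (11) give

$$\frac{\log L}{L^2}\lesssim\sum_\sigma\|D_\sigma e\|^2_{L^2(\nu)}\lesssim\|e\|^2_{L^2(\nu)}\lesssim\epsilon^2.$$

This proves Theorem 4. ∎
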